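\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\usepackage[T1]{fontenc}

\DeclareMathOperator{\ad}{ad}
\newcommand{\0}{\theta}
\newcommand{\af}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\gm}{\gamma}
\newcommand{\dl}{\delta}
\newcommand{\lb}{\lambda}
\newcommand{\sg}{\sigma}
\newcommand{\vf}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\sm}{\setminus}
\newcommand{\gen}[1]{\langle #1\rangle}
\setlist[enumerate]{label=\textup{(\roman*)}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{Lie isomorphisms of finitary incidence algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

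\begin{abstract}
Let $X$ and $Y$ be arbitrary posets and $R$ an arbitrary commutative unital ring. We describe all Lie isomorphisms between the finitary incidence algebras $FI(X,R)$ and $FI(Y,R)$. For finite posets we reduce their combinatorial part to two explicit moves, and thus solve the Lie isomorphism problem for incidence algebras. For indecomposable $R$ we also determine the connected posets $X$, finite or not, such that every Lie isomorphism $FI(X,R)\to FI(Y,R)$ is proper.
\end{abstract}

\maketitle

\section*{Introduction}

Let $A$ and $B$ be associative algebras over a commutative ring $R$. A \emph{Lie isomorphism} $A\to B$ is an $R$-linear bijection which preserves $[a,b]=ab-ba$. It is \emph{proper} if it equals $\phi+\nu$, where $\phi$ is an isomorphism or the negative of an anti-isomorphism, and $\nu$ is a central-valued linear map vanishing on commutators. For prime rings, Lie isomorphisms have essentially this form under mild assumptions~\cite{Mar}. The Lie automorphisms of the algebra $T_n(R)$ of upper triangular matrices were found by {\DJ}okovi\'c~\cite{Dj} when $R$ is \emph{indecomposable}, i.e., has only trivial idempotents, and by Cao~\cite{Cao} in general.

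Incidence algebras behave differently. For a finite connected poset $X$ and a field $K$, Fornaroli, Khrypchenko and Santulo~\cite[Theorems 4.15 and 5.18]{FKS} wrote each Lie automorphism of $I(X,K)$ as the product of an inner automorphism and a map $\tau_{\0,\sg,c}$, which need not be proper. Here $\0$ permutes the pairs $x<y$ and is subject to a counting condition on closed walks. In~\cite{FKS2} they asked when all Lie automorphisms are proper. They gave a sufficient condition, and an answer for three classes of posets of length one. As far as we know, these are the strongest results on the subject.

In this paper we remove all the hypotheses on the poset and on the commutative ring, and we allow two different posets. The filtration by powers of the radical used in~\cite{FKS} is not suitable for such generality. In its place, Section~\ref{sec-matrix} attaches to a Lie isomorphism a matrix of idempotents of $R$. We split off an inner automorphism in Section~\ref{sec-decomp} and obtain the full description in Section~\ref{sec-elem} (see Theorem~\ref{main}). It also corrects~\cite[Theorem 5.18]{FKS}, which misses some automorphisms in characteristic $2$ (see Example~\ref{char2}). In Section~\ref{sec-moves} we show that, for finite posets, all the possible bijections $\0$ are built from two kinds of moves (see Theorem~\ref{generation}), and we decide when $I(X,R)$ and $I(Y,R)$ are Lie isomorphic (see Corollary~\ref{iso-problem}). Section~\ref{sec-proper} answers the question of~\cite{FKS2} with isomorphisms in place of automorphisms (see Theorem~\ref{rigid}). For automorphisms alone we obtain no criterion beyond what Theorem~\ref{generation} gives; Example~\ref{hard} shows that any such criterion must include an isomorphism test for posets.

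The form of Theorem~\ref{main} follows~\cite{FKS}, and its associative counterpart is studied in~\cite{Kh}. Theorem~\ref{generation} is modelled on Whitney's $2$-isomorphism theorem~\cite{Wh}, which has versions for directed graphs~\cite{Th} and hypergraphs~\cite{VW}. We borrow from that theory the twists and the idea of following the image of the star of a vertex. Whitney's twists may lead out of the class of posets, and this is why a second move is needed. The $2$-connectedness of the comparability graph also governs certain functional identities on $I(X,R)$, see~\cite{JX}.

\section{Preliminaries}

\subsection{Posets}
Throughout, $X$ and $Y$ are non-empty posets. An \emph{edge} of $X$ is a pair $(x,y)$ with $x<y$, and $E_X$ is the set of edges. All graph-theoretic terms refer to the comparability graph $(X,E_X)$, not to the Hasse diagram. Paths and cycles are finite, repeat no points, and may traverse edges in either direction. The \emph{star} of a point is the set of edges containing it. A point is \emph{extremal} if it is minimal or maximal (these are the two \emph{types}), and \emph{interior} otherwise. The neighbors of an interior point form a connected set, so cut points are extremal.

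A connected poset with at least three points and no cut point is \emph{$2$-connected}. In such a poset any two edges lie on a cycle, and any edge lies on a path between any two given distinct points. The \emph{blocks} of $X$ are the subposets formed by the classes of the relation ``to be equal or to lie on a common cycle'' on $E_X$. Each block is $2$-connected or a single edge.

For $x<y<z$ we call $\af=(x,y)$ and $\af'=(y,z)$ \emph{consecutive}, and put
$$\af+\af'=\af'+\af=(x,z),\qquad \gen{\af,\af'}=1,\qquad \gen{\af',\af}=-1.$$
An edge $(a,b)$ lies \emph{inside} $(x,y)$ if $x\le a<b\le y$. A set of edges is \emph{finitary} if only finitely many of its elements lie inside any given edge.

\subsection{Incidence algebras}
Let $R$ be a commutative ring with $1\ne0$. The \emph{finitary incidence algebra}~\cite{KN} $A_X=FI(X,R)$ consists of the functions $f:\{(x,y):x\le y\}\to R$ whose support in $E_X$ is finitary, with the product
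$$(fg)(x,y)=\sum_{x\le z\le y}f(x,z)g(z,y).$$
For locally finite $X$ this is the usual incidence algebra $I(X,R)$. We write $\dl$ for the identity, $e_\af$ for the indicator function of an edge $\af$, and $e_x$ for that of $(x,x)$.

We have $A_X=D_X\oplus J_X$ and accordingly $f=f_D+f_J$, where $D_X=R^X$ consists of the diagonal functions and $J_X\subseteq R^{E_X}$ of those vanishing on the diagonal. Denote by $*$ the pointwise product in $R^{E_X}$, and define $\partial f\in R^{E_X}$ by $\partial f(x,y)=f(x,x)-f(y,y)$. Then
\begin{align}
[f,g]&=\partial f*g_J-\partial g*f_J+[f_J,g_J]\in J_X,\label{bracket}\\
[[e_x,f],e_y]&=f(\af)e_\af\quad\text{for }\af=(x,y)\in E_X.\label{proj}
\end{align}
Hence $D_X$ is its own centralizer, and the center of $A_X$ is $Z_X=\{d\in D_X:\partial d=0\}$.

A finitary set of edges generates a locally finite order on $X$, whose incidence algebra is a subalgebra of $A_X$. In particular, each $\bt\in\dl+J_X$ is invertible, and we put $\xi_\bt(f)=\bt f\bt^{-1}$.

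\subsection{$R$-bijections}
A family $(p_i)$ of pairwise orthogonal idempotents of $R$, possibly zero, is a \emph{partition of unity} if the natural map $R\to\prod_ip_iR$ is bijective. The products of the members of two partitions of unity form another one.

An \emph{$R$-bijection} $E_X\to E_Y$ is a matrix $\0=(\0_{\af\gm})_{\af\in E_X,\gm\in E_Y}$ whose rows and columns are partitions of unity. It defines a map $\Theta:R^{E_X}\to R^{E_Y}$ by
$$\0_{\af\gm}\Theta(f)(\gm)=\0_{\af\gm}f(\af)\quad\text{for all }\af,\gm.$$
This is an isomorphism of $R$-algebras under $*$, whose inverse comes from the transposed matrix, and $\Theta(e_\af)(\gm)=\0_{\af\gm}$. We identify an ordinary bijection with its permutation matrix. If $R$ is indecomposable, there are no other $R$-bijections.

\section{The matrix of a Lie isomorphism}\label{sec-matrix}

Let $\mathcal M$ be the algebra of operators on $A_Y$ spanned by the maps $g\mapsto agb$ with $a,b\in A_Y$. Let $Q\in\mathcal M$ and $\gm=(u,v)\in E_Y$. Since $a$ and $b$ are finitary, $Q(g)(\gm)$ is a fixed finite linear combination of the values $g(s,t)$ with $u\le s\le t\le v$. Denote the coefficient of $g(\gm)$ by $\omega_\gm(Q)=Q(e_\gm)(\gm)$. For $Q(g)=agb$ it equals $a(u,u)b(v,v)$. So $\omega_\gm:\mathcal M\to R$ is an algebra homomorphism, and $\omega_\gm(\ad g)=\partial g(\gm)$.

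Fix a Lie isomorphism $\vf:A_X\to A_Y$. For $\af=(x,y)\in E_X$ define $Q_\af\in\mathcal M$ by
\begin{align}\label{Q}
Q_\af(g)=[[\vf(e_x),g],\vf(e_y)]=\vf^{-1}(g)(\af)\,\vf(e_\af),
\end{align}
where the second equality follows from \eqref{proj}.

\begin{definition}
The \emph{matrix of $\vf$} has the entries
\begin{align}\label{matrix}
\0_{\af\gm}=\omega_\gm(Q_\af)=-\partial\vf(e_x)(\gm)\,\partial\vf(e_y)(\gm)=\vf(e_\af)(\gm)\,\vf^{-1}(e_\gm)(\af).
\end{align}
\end{definition}

By the last expression, the matrix of $\vf^{-1}$ is the transpose of that of $\vf$.

\begin{lemma}\label{entries}
The matrix of $\vf$ has the following properties.
\begin{enumerate}
\item Each row and each column consists of orthogonal idempotents.
\item An element of $R$ which annihilates a row or a column is zero.
\item $\0_{\af\gm}\,\partial\vf(f)(\gm)=\0_{\af\gm}\,\partial f(\af)$ for all $f\in A_X$.
\item The functional $f\mapsto\0_{\af\gm}\vf(f)(\gm)$ is a finite linear combination of values of $f$.
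\end{enumerate}
\end{lemma}
\begin{proof}
(i) By \eqref{Q} the $Q_\af$ are orthogonal idempotents. Applying $\omega_\gm$ we get the claim for columns, and it follows for rows by symmetry.

(ii) Let $r\0_{\af\gm}=0$ for all $\gm$, and put $g=r\vf(e_\af)$. Then $Q_\af(g)=g$, and $g\in J_Y$ because $e_\af$ is a commutator. If $g\ne0$, then its support, being finitary, contains an edge $\gm$ with no other edge of the support inside it. But then $g(\gm)=Q_\af(g)(\gm)=\0_{\af\gm}g(\gm)=0$. So $g=0$, whence $r=0$. The case of a column is symmetric.

(iii) Apply $\omega_\gm$ to $Q_\af\circ\ad\vf(f)\circ Q_\af=\partial f(\af)Q_\af$.

(iv) Let $Q'_\gm$ be the operator \eqref{Q} associated with $\vf^{-1}$. Then
$$Q'_\gm(f)(\af)=\vf(f)(\gm)\,\vf^{-1}(e_\gm)(\af)$$
is a finite linear combination of values of $f$. Multiply it by $\vf(e_\af)(\gm)$.
\end{proof}

\section{The decomposition of a Lie isomorphism}\label{sec-decomp}

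\begin{definition}
A Lie isomorphism $\tau:A_X\to A_Y$ is \emph{elementary} if $\tau(D_X)=D_Y$.
\end{definition}

The next lemma, proved by a gliding hump argument, reduces the diagonalization of $\vf(D_X)$ to the locally finite case.

\begin{lemma}\label{hump}
The set $\Sigma=\{\gm\in E_Y:\vf(d)(\gm)\ne0\text{ for some }d\in D_X\}$ is finitary.
\end{lemma}
\begin{proof}
Suppose that distinct $\gm_1,\gm_2,\ldots\in\Sigma$ lie inside one edge. By Lemma~\ref{entries}(ii) there are $\af_i$ such that the functionals $\ell_i(d)=\0_{\af_i\gm_i}\vf(d)(\gm_i)$ on $D_X$ are non-zero. By Lemma~\ref{entries}(iv) we have $\ell_i(d)=\sum_{x\in F_i}c_{ix}d(x)$, where $F_i$ is finite and non-empty and all $c_{ix}\ne0$.

For each $d$, only finitely many $\ell_i(d)$ are non-zero, since $\vf(d)\in A_Y$. Taking $d=e_x$, we see that each $x$ belongs to finitely many $F_i$. Passing to a subsequence, we may thus assume that the $F_i$ are pairwise disjoint. Choose $x_i\in F_i$ and let $d$ be the indicator function of $\{x_1,x_2,\dots\}$. Then $\ell_i(d)\ne0$ for all $i$, a contradiction.
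\end{proof}

\begin{theorem}\label{decomp}
Every Lie isomorphism $\vf:A_X\to A_Y$ is uniquely of the form $\xi_\bt\circ\tau$, where $\bt\in\dl+J_Y$ and $\tau$ is elementary.
\end{theorem}
\begin{proof}
Put $H=\vf(D_X)$. Lemma~\ref{entries}(ii),(iii) give $\partial\vf(J_X)=0$. So, for any edge $(u,v)$, the element $g'=\vf(\vf^{-1}(e_u)_D)\in H$ satisfies $\partial g'(u,v)=1$.

By Lemma~\ref{hump}, $H$ lies in the incidence algebra of the locally finite order $\preceq$ generated by $\Sigma$. We construct $\bt$ in this algebra with $\bt_D=\dl$ and $g\bt=\bt g_D$ for all $g\in H$. The value $\bt(u,v)$, $u\prec v$, is defined by induction on the cardinality of the $\preceq$-interval $V$ from $u$ to $v$. Restrict all functions to $V$, and provisionally put $\bt(u,v)=0$. By the induction hypothesis, $g\bt-\bt g_D=t(g)e_{(u,v)}$ in $I(V,R)$ for some $t(g)\in R$. Hence
$$\bt^{-1}g\bt=g_D+t(g)e_{(u,v)}.$$
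These elements commute with each other, so $t(g)=t(g')\,\partial g(u,v)$ for $g'$ as above. Giving $\bt(u,v)$ the value $-t(g')$ adds $-t(g')\,\partial g(u,v)$ to $(g\bt-\bt g_D)(u,v)$, which therefore becomes zero.

Thus $\tau=\xi_\bt^{-1}\circ\vf$ maps $D_X$ into $D_Y$. As $\tau(D_X)$ is its own centralizer, it equals $D_Y$. For the uniqueness, let $\bt\in\dl+J_Y$ satisfy $\xi_\bt(D_Y)=D_Y$. Since $\xi_\bt$ preserves diagonal parts, $\bt$ centralizes $D_Y$, so $\bt=\dl$.
\end{proof}

\section{Elementary Lie isomorphisms}\label{sec-elem}

\begin{definition}\label{adm}
An $R$-bijection $\0:E_X\to E_Y$ is \emph{admissible} if
\begin{enumerate}[label=(A\arabic*)]
\item $\Theta(\partial D_X)=\partial D_Y$;
\item whenever $q=\0_{\af\gm}\0_{\af'\gm'}\ne0$, the edges $\af,\af'$ are consecutive if and only if $\gm,\gm'$ are, and in this case $q\0_{\af+\af',\gm+\gm'}=q$;
\item $\Theta(J_X)=J_Y$.
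\end{enumerate}
A map $\sg:E_X\to R^*$ is \emph{compatible} with $\0$ if, for all consecutive $\af,\af'$ and all $q\ne0$ as in (A2),
$$q\gen{\af,\af'}\sg(\af+\af')=q\gen{\gm,\gm'}\sg(\af)\sg(\af').$$
\end{definition}

Conditions (A1) and (A2) replace, respectively, the admissibility and the monotonicity on maximal chains from~\cite{FKS}. Condition (A3) is automatic if $X$ and $Y$ are locally finite. For an ordinary bijection it follows from (A2), because the relation ``lies inside'' is generated by the relation ``is a summand of''.

\begin{lemma}\label{on-J}
Let $\0$ be an $R$-bijection satisfying \textup{(A3)}, and let $\sg:E_X\to R^*$. The map $\psi(f)=\Theta(\sg*f)$ is a Lie homomorphism $J_X\to J_Y$ if and only if \textup{(A2)} holds and $\sg$ is compatible with $\0$.
\end{lemma}
\begin{proof}
For $q=\0_{\af\gm}\0_{\af'\gm'}\ne0$ we have $q\psi(e_\af)=q\sg(\af)e_\gm$ and $q\psi(e_{\af'})=q\sg(\af')e_{\gm'}$. So the equality $q\psi([e_\af,e_{\af'}])=q[\psi(e_\af),\psi(e_{\af'})]$ reads
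$$q\gen{\af,\af'}\sg(\af+\af')\Theta(e_{\af+\af'})=q\gen{\gm,\gm'}\sg(\af)\sg(\af')e_{\gm+\gm'},$$
where a side is understood to be zero if its edges are not consecutive. Otherwise that side is non-zero. Comparing the values at $\gm+\gm'$, we see that these equalities imply (A2) and the compatibility. Conversely, they follow from these two conditions, since (A2) gives $q\Theta(e_{\af+\af'})=qe_{\gm+\gm'}$. For fixed $\af,\af'$ the idempotents $q$ form a partition of unity. Hence the two conditions hold exactly when $\psi$ preserves the brackets of finitely supported functions.

Assume that they hold, and let $f,g\in J_X$ and $r=\0_{\af''\gm''}$. It suffices to show that $r\psi([f,g])(\gm'')$ and $r[\psi(f),\psi(g)](\gm'')$ depend only on the values of $f$ and $g$ inside $\af''$, for then we may take $f$ and $g$ finitely supported. The first expression equals $r\sg(\af'')[f,g](\af'')$. The second one involves only $r\psi(f)(\gm)$ and $r\psi(g)(\gm)$ with $\gm+\gm'=\gm''$ for some $\gm'$. These depend only on the values at the edges $\af$ with $r\0_{\af\gm}\ne0$. For such $\af$, choose $\af'$ with $r\0_{\af\gm}\0_{\af'\gm'}\ne0$. Then $r\0_{\af+\af',\gm''}\ne0$ by (A2), so $\af+\af'=\af''$, and $\af$ lies inside $\af''$.
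\end{proof}

We next find all the compatible maps. For finite posets over a field their existence was proved in~\cite[Lemma 2.8]{FKS2}.

\begin{lemma}\label{signs}
Let $\0$ satisfy \textup{(A2)}.
\begin{enumerate}
\item Let $\af,\af',\af''$ contain a common point, and let $\af'$ and $\af''$ be consecutive with $\af$. If $\0_{\af\gm}\0_{\af'\gm'}\0_{\af''\gm''}\ne0$, then $\gm'$ and $\gm''$ meet $\gm$ at the same end.
\item There is $\ve:X\to R$ with $\ve^2=1$ such that the compatible maps are exactly the maps $\sg(x,y)=\ve(x)\rho(x,y)$, where $\rho:E_X\to R^*$ satisfies $\rho(x,z)=\rho(x,y)\rho(y,z)$ for all $x<y<z$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Otherwise $\gm+\gm'$ and $\gm''$ would be consecutive, while $\af+\af'$ and $\af''$ are not. This contradicts (A2).

(ii) For $x<y<z$ define $\ve(y)$ by $q\ve(y)=q\gen{\gm,\gm'}$ for all $q=\0_{(x,y)\gm}\0_{(y,z)\gm'}\ne0$. By (i), this element does not change when we change $x$ or $z$. Put $\ve=1$ at the extremal points. Compatibility now means that $\sg(x,z)=\ve(y)\sg(x,y)\sg(y,z)$ for all $x<y<z$, and $\sg(x,y)=\ve(x)$ is a solution.
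\end{proof}

\begin{definition}
Fix a set $Y_0$ containing exactly one point of each component of $Y$. A \emph{central datum} is a linear map $c:A_X\to R^{Y_0}$ which vanishes on commutators and is bijective on $Z_X$. Given an admissible $\0$, a compatible $\sg$ and a central datum $c$, define $\tau=\tau_{\0,\sg,c}:A_X\to A_Y$ by
\begin{align}\label{tau}
\tau(f)_J=\Theta(\sg*f_J),\qquad \partial\tau(f)=\Theta(\partial f),\qquad \tau(f)_D|_{Y_0}=c(f).
\end{align}
\end{definition}

This map is well defined by (A1) and (A3). For connected $X$ and $Y$, a central datum is just a functional which vanishes on commutators and satisfies $c(\dl)\in R^*$.

\begin{theorem}\label{main}
Let $X$ and $Y$ be posets and $R$ a commutative unital ring. The Lie isomorphisms $FI(X,R)\to FI(Y,R)$ are exactly the maps
$$\vf=\xi_\bt\circ\tau_{\0,\sg,c},$$
where $\bt\in\dl+J_Y$, $\0$ is an admissible $R$-bijection, $\sg$ is compatible with $\0$, and $c$ is a central datum. The quadruple $(\bt,\0,\sg,c)$ is unique, and $\0$ is the matrix of $\vf$.
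\end{theorem}
\begin{proof}
Let $\tau=\tau_{\0,\sg,c}$. The element $\tau([f,g])$ has zero diagonal, so it equals $\Theta(\sg*[f,g])$. By \eqref{bracket} and Lemma~\ref{on-J}, this is $[\tau(f),\tau(g)]$. Further, $\tau$ maps $Z_X$ bijectively onto $Z_Y$, and it induces a bijection of $A_X/Z_X\cong\partial D_X\oplus J_X$ onto $A_Y/Z_Y$. So $\tau$ is a Lie isomorphism, clearly an elementary one. It determines $c$. It also determines $\0$ and $\sg$, because $\tau(e_\af)(\gm)=\sg(\af)\0_{\af\gm}$ and an idempotent is determined by the ideal it generates.

Conversely, by Theorem~\ref{decomp} it is enough to consider an elementary $\tau$; note that $\xi_\bt\circ\tau$ and $\tau$ have the same matrix $\0$ by \eqref{matrix}. As each $\tau(e_x)$ is diagonal, $Q_\af(g)(\gm)=\0_{\af\gm}g(\gm)$. So \eqref{Q} gives
\begin{align}\label{coord}
\0_{\af\gm}\tau(f)(\gm)=f(\af)\,\tau(e_\af)(\gm).
\end{align}
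Fix $\gm$ and an arbitrary family $(r_\af)$ in $R$. The function $f(\af)=r_\af\tau^{-1}(e_\gm)(\af)$ belongs to $J_X$, and $\0_{\af\gm}\tau(f)(\gm)=\0_{\af\gm}r_\af$ for all $\af$. Together with Lemma~\ref{entries}(i),(ii), this shows that the columns of $\0$ are partitions of unity. By symmetry, so are the rows.

By \eqref{coord} and \eqref{matrix}, $\tau(e_\af)(\gm)$ is a unit of the ring $\0_{\af\gm}R$. Hence there is $\sg(\af)\in R^*$ with $\0_{\af\gm}\sg(\af)=\tau(e_\af)(\gm)$ for all $\gm$. Now \eqref{coord} is the first equality of \eqref{tau}, and Lemma~\ref{entries}(iii) is the second one. Since $\tau$ is onto, (A1) and (A3) follow. The third equality defines a central datum $c$, because $\tau$ respects commutators and centers. Finally, $\tau(f)-\tau(f)_J$ is central for $f\in J_X$, so $f\mapsto\tau(f)_J$ is a Lie homomorphism on $J_X$. Lemma~\ref{on-J} yields (A2) and the compatibility of $\sg$.
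\end{proof}

\begin{corollary}
The group of Lie automorphisms of $FI(X,R)$ is the semidirect product of the normal subgroup $\{\xi_\bt:\bt\in\dl+J_X\}$ and the subgroup of elementary Lie automorphisms.
\end{corollary}
\begin{proof}
Only the normality remains to be proved. Let $\vf=\tau\circ\xi_\bt\circ\tau^{-1}$, where $\tau$ is elementary with matrix $\0$. Since $\xi_\bt(f)-f=[\bt,f\bt^{-1}]$, the map $\vf$ preserves diagonal parts. Moreover, $\0_{\af\gm}\tau^{-1}(e_\gm)$ is a multiple of $e_\af$ and $\xi_\bt(e_\af)(\af)=1$, so \eqref{coord} gives $\vf(e_\gm)(\gm)=1$ for all $\gm$. The first property shows that the elementary factor of $\vf$ has the same $\0$ and $c$ as the identity map, and the second that it has the same $\sg$.
\end{proof}

\begin{example}\label{char2}
Let $X=\{1,2,3,4\}$ with $1,2<3,4$, and let $2=0$ in $R$. Consider the linear map which interchanges $e_{(1,3)}$ and $e_{(1,4)}$, fixes $e_{(2,3)},e_{(2,4)},e_1,e_2$, and sends $e_3$ to $e_1+e_3$ and $e_4$ to $e_1+e_4$. By \eqref{bracket} it is an elementary Lie automorphism. Its bijection $\0$ is the one shown in~\cite[Example 5.12]{FKS} to violate the counting condition. The reason is that the equality of~\cite[Remark 5.10]{FKS} is derived in the field and then used in $\mathbb Z$. So~\cite[Theorem 5.18]{FKS}, as stated, requires characteristic different from $2$.
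\end{example}

\section{Admissible bijections, twists and flips}\label{sec-moves}

In this section $\0:E_X\to E_Y$ is an ordinary bijection. It is \emph{proper} if it is induced by an isomorphism or an anti-isomorphism $X\to Y$. Proper bijections are admissible, and so are compositions and inverses of admissible bijections.

Put $\Bbbk=\mathbb F_2$ if $2=0$ in $R$, and $\Bbbk=\mathbb Z$ otherwise. Let $L_X$ be the span of the differences $x-y$, $(x,y)\in E_X$, in the free $\Bbbk$-module on $X$. A \emph{signed cycle} is a cycle whose edges are given the sign $+$ or $-$ according to the direction in which they are traversed.

\begin{proposition}\label{cycles}
The following conditions are equivalent:
\begin{enumerate}
\item $\0$ satisfies \textup{(A1)};
\item $\0$ and $\0^{-1}$ map cycles onto cycles and, if $2\ne0$ in $R$, signed cycles onto signed cycles;
\item there is an isomorphism $T:L_X\to L_Y$ such that $T(x-y)=u-v$ whenever $\0(x,y)=(u,v)$.
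\end{enumerate}
In particular, the admissibility of $\0$ depends on $R$ only through whether $2=0$.
\end{proposition}
\begin{proof}
For $\Lambda=R$ or $\Bbbk$, let $C_X(\Lambda)$ be the module of $\Lambda$-linear relations among the differences $x-y$, $(x,y)\in E_X$. It is spanned by the signed cycles. The minimal supports of its non-zero elements are the cycles, and a relation supported on a cycle is a multiple of the signed cycle. Hence $\0$ carries $C_X(\Lambda)$ onto $C_Y(\Lambda)$ if and only if (ii) holds. For $\Lambda=\Bbbk$ this property is (iii). For $\Lambda=R$ it is (i), since $\partial D_X$ and $C_X(R)$ are the annihilators of each other.
\end{proof}

\subsection{The moves}

\begin{definition}
Let $Y$ be $2$-connected. A \emph{move} on $Y$ is one of the following operations.

\emph{Twist at $\{u,v\}$.} Let $u\ne v$ be extremal points such that $Y\sm\{u,v\}$ is the disjoint union of non-empty sets $W$ and $W'$ with no edge between them. Assume that $u$ and $v$ have different types, or that $2=0$ in $R$. Interchange $u$ and $v$ in all the edges meeting $W$. If $u$ and $v$ have different types, also reverse these edges.

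\emph{Flip at $M$.} Let $M$ be a \emph{frame}, i.e., a set of at least three extremal points of the same type such that each component $C$ of $Y\sm M$ has exactly two neighbors $u_C,v_C$ in $M$. For every $C$, interchange $u_C$ and $v_C$ in all the edges meeting $C$.
\end{definition}

\begin{lemma}\label{moves}
A move turns $E_Y$ into the set of edges of a $2$-connected poset $Y'$ on the same set. The resulting bijection $E_Y\to E_{Y'}$ is admissible and not proper, and its inverse is a move. It carries $\partial d$ to $\partial d'$, where for a twist
$$d'(w)=d(u)+d(v)-d(w)\ \text{ on }W,\qquad d'=d\ \text{ outside }W,$$
and for a flip
$$d'(w)=d(w)-d(u_C)-d(v_C)\ \text{ on }C,\qquad d'=-d\ \text{ on }M.$$
\end{lemma}
\begin{proof}
The points at which the move is made keep their types. So two consecutive edges, before or after the move, meet at some other point, and they are transformed by the same rule. This rule also gives the image of their sum; if the sum is the edge between $u$ and $v$ in a twist, the rule fixes it. Hence the new relation is a strict order and (A2) holds.

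Let $\pi$ be the relevant transposition. For a twist, $d'(\pi w)=d(u)+d(v)-d(w)$ on $W\cup\{u,v\}$, and the change of sign is absorbed by the reversal or by $2=0$. For a flip, $d'(\pi w)=d(w)-d(u_C)-d(v_C)$ on $C\cup\{u_C,v_C\}$. Thus $\partial d$ is carried to $\partial d'$. As $d''=d$, we get (A1). The poset $Y'$ has no isolated points and any two of its edges lie on a cycle, so it is $2$-connected. Repeating the move restores $Y$.

A proper bijection maps stars to stars. A twist sends two edges joining $u$ to $W$ and to $W'$ to disjoint edges. In a frame, since $Y$ is connected and $|M|\ge3$, some point is a neighbor of two components whose other neighbors differ. The flip sends two edges joining it to these components to disjoint edges.
\end{proof}

\subsection{Good points and tight pairs}
Let $\0$ be admissible, and let $X$ and $Y$ be connected with at least three points. Distinct points then have distinct stars. A point $x\in X$ is \emph{good} if $\0$ maps its star onto the star of a point $\lb(x)\in Y$, and \emph{bad} otherwise. The points of $Y$ are called good or bad with respect to $\0^{-1}$, so $\lb$ is a bijection between the good points of $X$ and of $Y$. Put $h=-1,0,1$ on the minimal, interior and maximal points, respectively, and extend $h$ linearly.

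\begin{lemma}\label{good}
\begin{enumerate}
\item Interior points are good, and $\lb$ maps the interior points of $X$ onto those of $Y$.
\item If $2\ne0$, then $h\circ T=h$ on $L_X$.
\item If all the points of $X$ are good, then $\0$ is proper.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $y$ be interior. By Lemma~\ref{signs}(i), the point $w$ at which $\0(x,y)$ and $\0(y,z)$ meet does not depend on $x<y$ and $z>y$. It is interior, and $\0$ maps the star of $y$ into that of $w$. The same argument for $\0^{-1}$ gives equality.

(ii) For an edge $(x,y)$, the number $2-h(y)+h(x)$ counts its interior ends. It is preserved by (i).

(iii) In this case $\lb$ is an isomorphism of graphs inducing $\0$. By (A2), of two edges with a common end, $\lb$ preserves the direction of both or of neither. As $X$ is connected, $\lb$ preserves all the directions or reverses all of them.
\end{proof}

Until Theorem~\ref{generation}, assume that $X$ and $Y$ are $2$-connected. A pair of distinct points $a,b\in X$ is \emph{tight} if $T(a-b)=u-v$ for some $u,v\in Y$. Adjacent points form a tight pair.

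\begin{lemma}\label{tight}
Let $a,b\in X$ be distinct.
\begin{enumerate}
\item If $T(a-b)=u-v$, then $\0$ maps each path between $a$ and $b$ onto a path between $u$ and $v$. If moreover $u$ or $v$ equals $\lb(g)$, then $g\in\{a,b\}$.
\item Let $U\ne\emptyset$ be a union of some, but not all, components of $X\sm\{a,b\}$, and let $H$ be the graph formed by the edges meeting $U$. If no cut point of $H$ is bad, then $\{a,b\}$ is tight.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The image of the path is a forest, and a signed sum of all its edges equals $u-v$. So its only leaves are $u$ and $v$, and it is a path. If $\lb(g)$ is one of its ends, then the original path has exactly one edge containing $g$.

(ii) Each component of $X\sm\{a,b\}$ is adjacent to both $a$ and $b$, so $H$ is connected. Two edges of $H$ with a common end $g$ lie on a cycle of $H$, unless $g$ is a cut point of $H$, in which case their images share $\lb(g)$. Hence $\0(H)$ is connected.

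Take a path $\pi$ from $a$ to $b$ through a component outside $U$, and complete it to a cycle by a path in $H$. Then $\0(\pi)$ is a union of maximal arcs of the image cycle, and their ends lie in $\0(H)$. Any one of these arcs, together with $\0(H)$, contains a cycle through an edge of that arc. The preimage of this cycle lies in $H\cup\pi$ and uses an edge of $\pi$, so it contains all of $\pi$. Thus $\0(\pi)$ is a single arc, and $T(a-b)$ is the difference of its ends by Proposition~\ref{cycles}(ii).
\end{proof}

\subsection{Reduction at a bad point}
Fix a bad minimal point $x\in X$. Recall that a \emph{bond} is the set of edges between the two parts of a partition of a connected graph into two connected sets. Bonds are the minimal non-empty sets of edges which meet no cycle in exactly one edge, so $\0$ preserves them. Hence the star of $x$ is mapped onto the bond of a partition $Y=S\sqcup S^c$. By (A1), the indicator function of this bond is $\partial d$ for some $d$, which is constant on $S$ and on $S^c$. So we can name the parts in such a way that
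$$\Theta(\partial e_x)=\partial 1_S.$$
If $2\ne0$, all the edges of the bond thus go up from $S$ to $S^c$. Furthermore, the coefficient of $x$ in $\zeta\in L_X$ is the sum of the coefficients of the points of $S$ in $T(\zeta)$. Therefore, for a tight pair $\{x,b\}$, we can and always will write $T(x-b)=u-v$ with $u\in S$ and $v\in S^c$.

Color an edge of $X\sm\{x\}$ \emph{red} if its image lies in $S$, and \emph{blue} if it lies in $S^c$. Call a point \emph{mixed} if it belongs to edges of both colors. Since $x$ is bad, both colors occur, and since $X\sm\{x\}$ is connected, a mixed point exists. Mixed points are bad. Cycles avoiding $x$ are monochromatic, so all the edges joining a point $b$ to one component of $X\sm\{x,b\}$ have the same color. In particular, $X\sm\{x,b\}$ is disconnected if $b$ is mixed.

Lemma~\ref{moves} with $d=1_S$ shows how the colors change when $\0$ is followed by a move on $Y$.
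\begin{enumerate}[label=(C\arabic*)]
\item A twist at $\{u,v\}$ with $u\in S$ and $v\in S^c$ interchanges the colors of the edges whose images meet $W$, and keeps the other colors.
\item A flip at $M$ with $M\sm S=\{v\}$ turns blue the edges whose images meet a component of $Y\sm M$ not adjacent to $v$, and keeps the other colors.
\end{enumerate}
In (C2), those components lie in $S$ because $S^c$ is connected, and the new set $S$ has the indicator function $d'+1$.

Call $b\ne x$ \emph{remote} if it is not adjacent to $x$, the set $X\sm\{x,b\}$ has exactly two components, and for each of them the graph of the edges meeting it has a bad cut point. \emph{If $b$ is mixed and not remote, then $\{x,b\}$ is tight.} This follows from Lemma~\ref{tight}(ii); when there are three or more components, take for $U$ the union of two of them, so that $H$ has no cut point.

\begin{proposition}\label{reduction}
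There is a move on $Y$, made at bad points, with the following effect. If some mixed point is remote, then one such point ceases to be mixed and no remote point becomes mixed. Otherwise, some point ceases to be mixed and no point becomes mixed. Here ``remote'' refers to $\0$.
\end{proposition}
\begin{proof}
\textbf{Case 1.} \emph{There is a remote mixed point $b$.} Let $H$ and $H'$ be the two graphs from the definition. As $X$ is $2$-connected, each cut point of $H$ lies on every path from $x$ to $b$ in $H$. Let $j$ be the bad cut point nearest to $x$, and let $G$ be the part of $H$ between $x$ and $j$. Define $j'$ and $G'$ in $H'$ likewise, and let $G_0$ consist of the remaining edges. The graphs $G,G',G_0$ meet pairwise only at $x,j,j'$, and $b$ lies in $G_0\sm\{j,j'\}$.

The cut points of $G$ and $G'$ are good. Hence $j$ and $j'$ are not remote, and by Lemma~\ref{tight}(ii) or by adjacency we can write
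$$T(x-j)=u-v,\qquad T(x-j')=u'-v'.$$
The points $u,v,u',v'$ are bad by Lemma~\ref{tight}(i), and thus extremal.

Consider any cycle made of paths from $x$ to $j$ in $G$, from $j$ to $j'$ in $G_0$, and from $j'$ to $x$ in $G'$. The images of the first and last paths are arcs of the image cycle with ends $u,v$ and $u',v'$. The rest of that cycle contains no edge of the bond. So it consists of an arc from $u$ to $u'$ in $S$ and an arc from $v$ to $v'$ in $S^c$. Any edges chosen from different graphs among $G,G',G_0$ lie on a cycle of this kind. Since $G_0$ has edges of both colors, $u\ne u'$ and $v\ne v'$. Let $F$ and $F'$ be the images of $G$ and $G'$, and let $F_r$ and $F_b$ be the images of the red and the blue edges of $G_0$. It follows that $F,F_r,F',F_b$ form a ring: successive graphs share only the points $u,u',v',v$, respectively, and opposite graphs are disjoint.

If $2=0$ or $u',v$ have different types, twist $F\cup F_r$ at $\{u',v\}$. If not, but $u,v'$ have different types, twist $F'\cup F_r$ at $\{u,v'\}$. In the remaining case, Lemma~\ref{good}(ii) and the minimality of $x$ give
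$$h(u)\le h(v)=h(u')\le h(v')=h(u).$$
So the four points have the same type, $\{u,u',v\}$ is a frame, and we flip at it. By (C1) and (C2), in each case $G_0$ becomes blue, while in each of $G$ and $G'$ the colors are all kept or all interchanged. Thus $b$ ceases to be mixed, and only $j$ and $j'$ can become mixed.

\smallskip
In the other two cases no mixed point is remote, so each of them forms a tight pair with $x$. Fix a mixed point $b$ and write $T(x-b)=u-v$. The points $u$ and $v$ are bad by Lemma~\ref{tight}(i).

\smallskip
\textbf{Case 2.} \emph{$2=0$, or $u$ and $v$ have different types.} Two edges meeting different components of $X\sm\{x,b\}$ lie on two paths from $x$ to $b$ which form a cycle. By Lemma~\ref{tight}(i), their images have no common end other than $u$ or $v$, and neither image joins $u$ to $v$. Let $U$ be the union of the components joined to $b$ by red edges. Then the images of the edges meeting $U$ are exactly the edges meeting a set $W$ as in the definition of a twist at $\{u,v\}$. By (C1), after this twist $b$ is not mixed, and no other point changes its status.

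\smallskip
\textbf{Case 3.} \emph{$2\ne0$, and $u$ and $v$ have the same type.} Reversing the order of $Y$ interchanges the colors and the roles of $u$ and $v$, so we may assume that $u$ and $v$ are minimal. Put
$$M=\{a\in X: T(x-a)=\mu(a)-v\text{ for some }\mu(a)\in Y\}.$$
Then $x,b\in M$, $\mu(M)\sm S=\{v\}$, and $T(a-a')=\mu(a')-\mu(a)$ for $a,a'\in M$. By Lemma~\ref{good}(ii) we have $h(a)+h(\mu(a))=-2$, so $M$ and $\mu(M)$ consist of minimal points.

The points of $\mu(M)$ are bad. Indeed, suppose that $\mu(a)=\lb(g)$ with $a\ne x$. Then $g=a$ by Lemma~\ref{tight}(i). As $a$ and $\mu(a)$ are both minimal, the coefficient of $a$ in any $\zeta$ equals that of $\mu(a)$ in $T(\zeta)$. This fails for $\zeta=x-a$.

\emph{Claim 1. Each component of $X\sm M$ has exactly two neighbors in $M$, and the same holds for $\mu(M)$ in $Y$.} There are at least two, since $X$ is $2$-connected. Suppose that a component $C$ has three neighbors $a_1,a_2,a_3$. Then there are $z\in C$ and paths $\pi_i$ from $z$ to $a_i$ which meet pairwise only at $z$. The image of their union is a forest, in which $\0(\pi_1\cup\pi_2)$ and $\0(\pi_1\cup\pi_3)$ are paths starting at $\mu(a_1)$. Their common part $\0(\pi_1)$ is therefore a path from $\mu(a_1)$ to some point $w$. In the expression of $T(a_1-a_2)=\mu(a_2)-\mu(a_1)$ as a signed sum along $\0(\pi_1\cup\pi_2)$, this part contributes $w-\mu(a_1)$. So $T(a_1-z)=w-\mu(a_1)$, whence $T(x-z)=w-v$ and $z\in M$, a contradiction. The same proof applies to $\mu(M)$, which is defined by $T^{-1},v,x$ just as $M$ is by $T,x,v$.

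\emph{Claim 2. A path $\pi$ from $a\in M\sm\{x\}$ to $x$ which starts with a red edge has an inner point in $M$.} The path $\0(\pi)$ ends at $v$. Its edge at $v$ goes up from $v\in S^c$, so it lies in $S^c$. Thus $\pi$ has a blue edge, and the first one begins at a mixed inner point $b'$. Write $T(x-b')=u'-v'$. The part of $\pi$ from $b'$ to $x$ contains all the blue edges of $\pi$. Its image is therefore a subpath of $\0(\pi)$ with ends $u',v'$ which contains the edge at $v$. Hence $v'=v$, and $b'\in M$.

A red edge at $b$ extends to a path from $b$ to $x$, so $|M|\ge3$ by Claim 2. By Claim 1, $\mu(M)$ is a frame, and we flip at it. Let $C$ be a component of $X\sm M$ with neighbors $a,a'$. Each edge meeting $C$ lies on a path from $a$ to $a'$ through $C$. Its image is a path from $\mu(a)$ to $\mu(a')$, which has no inner point in $\mu(M)$ by Lemma~\ref{tight}(i) applied to $\0^{-1}$. So (C2) shows that all the edges meeting $C$ turn blue if $x\notin\{a,a'\}$, and keep their colors otherwise. In the latter case the edges joining $C$ to its neighbor other than $x$ are blue by Claim 2. Thus, after the flip, no point of $M$ is mixed, and no point outside $M$ has become mixed.
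\end{proof}

\begin{theorem}\label{generation}
Let $X$ and $Y$ be finite posets. A bijection $E_X\to E_Y$ is admissible if and only if it maps each block of $X$ onto a block of $Y$ and is, on each block, a proper bijection followed by a (possibly empty) sequence of twists and flips.
\end{theorem}
\begin{proof}
Every cycle lies in one block, and so do two consecutive edges and their sum. By Proposition~\ref{cycles}, a bijection is thus admissible if and only if it maps blocks onto blocks and is admissible on each of them. The ``if'' part now follows from Lemma~\ref{moves}. For the converse we may assume that $X$ and $Y$ are $2$-connected.

A move made at bad points of $Y$ preserves the stars of all the other points, so it creates no new bad points in $X$. Let $x\in X$ be bad. It is extremal, and we may assume that it is minimal by reversing the order of $X$. Apply Proposition~\ref{reduction} repeatedly. As long as the set of bad points of $X$ stays the same, so does the set of remote points, and the pair
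$$(\text{number of remote mixed points},\ \text{number of mixed points})$$
decreases lexicographically. So the set of bad points eventually shrinks. After finitely many moves it is empty, and the resulting bijection is proper by Lemma~\ref{good}(iii). It remains to invert the moves.
\end{proof}

\begin{corollary}\label{iso-problem}
Let $X$ and $Y$ be finite posets and $R$ a commutative unital ring. Then $I(X,R)$ and $I(Y,R)$ are Lie isomorphic if and only if $|X|=|Y|$ and the blocks of $X$ and $Y$ can be matched in such a way that corresponding blocks differ by twists, flips, and an isomorphism or anti-isomorphism.
\end{corollary}
\begin{proof}
Let $\0$ be the matrix of a Lie isomorphism. Its entries generate a finite Boolean algebra. Choose an atom $q$ of it, with $2q\ne0$ if $2\ne0$. Then $q\0$ is the matrix of an ordinary bijection, which is admissible over $qR$, and hence over $R$ by Proposition~\ref{cycles}. So Theorem~\ref{generation} applies, and a comparison of the ranks of the two algebras gives $|X|=|Y|$.

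Conversely, Theorem~\ref{generation} gives an admissible bijection. Since $L_X\cong L_Y$ and $|X|=|Y|$, the posets have equally many components. Evaluation at one point of each component of $X$ is then a central datum. Apply Lemma~\ref{signs}(ii) and Theorem~\ref{main}.
\end{proof}

\section{Proper Lie isomorphisms}\label{sec-proper}

In this section $R$ is indecomposable and $X$ is connected. If $A_X$ and $A_Y$ are Lie isomorphic, then $Z_Y\cong R$, so $Y$ is connected. Conversely, by Lemma~\ref{signs}(ii) and Theorem~\ref{main}, each admissible bijection $E_X\to E_Y$ with $Y$ connected is the matrix of a Lie isomorphism. The next lemma extends~\cite[Lemma 2.6]{FKS2}.

\begin{lemma}\label{proper}
A Lie isomorphism $\vf:A_X\to A_Y$ is proper if and only if its matrix $\0$ is a proper bijection.
\end{lemma}
\begin{proof}
We may assume that $|X|>1$. Negative transposition maps $A_Y$ onto the algebra of the dual poset, and composing with it reverses the edges in $\0$. So it suffices to show that $\vf$ is an algebra isomorphism plus a central-valued map if and only if $\0$ is induced by an isomorphism of posets.

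Let $\vf=\xi_\bt\circ\tau_{\0,\sg,c}$ with $\0$ induced by an isomorphism $\lb$. Then $\sg(x,z)=\sg(x,y)\sg(y,z)$. Putting $\sg(x,x)=1$, we get an algebra isomorphism $\phi$ with $\phi(f)(\lb(x),\lb(y))=\sg(x,y)f(x,y)$. By \eqref{tau}, $\vf-\xi_\bt\circ\phi$ is central-valued, and hence it vanishes on commutators.

Conversely, adding a central-valued map does not change the matrix, by \eqref{matrix}. So let $\vf$ be an algebra isomorphism. Then $Q_{(x,y)}(g)=\vf(e_x)g\vf(e_y)$, and $\0(x,y)=(u,v)$ implies $\vf(e_x)(u,u)=\vf(e_y)(v,v)=1$. For a given $u$, at most one of the orthogonal idempotents $\vf(e_x)(u,u)$, $x\in X$, equals $1$. Thus $\0^{-1}$ is induced by an order-preserving map $Y\to X$. Similarly $\0$ is induced by an order-preserving map $X\to Y$, and the two maps are mutually inverse.
\end{proof}

Call $X$ \emph{rigid} if every Lie isomorphism $FI(X,R)\to FI(Y,R)$, for every poset $Y$, is proper. Connected posets with at most two points are rigid by Lemma~\ref{proper}.

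\begin{theorem}\label{rigid}
Let $R$ be indecomposable and $X$ a connected poset with at least three points.
\begin{enumerate}
\item Let $X$ be $2$-connected and $2\ne0$ in $R$. Then $X$ is rigid if and only if it has no frame and cannot be disconnected by removing one minimal and one maximal point.
\item Let $X$ be $2$-connected and $2=0$ in $R$. Then $X$ is rigid if and only if it cannot be disconnected by removing two extremal points.
\item Let $X$ have a cut point $a$. Then $X$ is rigid if and only if either $a$ is its only extremal point, or $X\sm\{a\}$ has exactly two components, one being a single point and the other being a single point or consisting of interior points of $X$. For finite $X$ this means that $|X|=3$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i), (ii) In both cases the condition says that $X$ admits no move; for (ii), note that the two neighbors of a component of the complement of a frame disconnect $X$. If there is a move, then $X$ is not rigid by Lemmas~\ref{moves} and~\ref{proper}. Conversely, let $\0:E_X\to E_Y$ be admissible and not proper, with $Y$ connected. Then $Y$ is $2$-connected by Proposition~\ref{cycles}, and it has a bad point by Lemma~\ref{good}(iii). We may assume that this point is minimal. Proposition~\ref{reduction}, which does not use finiteness, applies to $\0^{-1}$ and gives a move on $X$.

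(iii) If the condition fails, then $X\sm\{a\}$ is the disjoint union of non-empty sets $W$ and $W'$ with no edge between them, where $|W'|\ge2$ and $W'$ contains an extremal point $b$. Replace $a$ by $b$ in all the edges meeting $W$, and reverse these edges if $a$ and $b$ have different types. This gives a connected poset and a bijection which is proper on each block, hence admissible. A map inducing this bijection would be the identity on the connected set $W'\cup\{a\}$, which has at least three points. But the edges joining $a$ to $W$ are sent to edges not containing $a$. So $X$ is not rigid.

Now assume the condition, and let $\0:E_X\to E_Y$ be admissible with $Y$ connected. Let $C$ be a component of $X\sm\{a\}$ consisting of interior points. By Lemma~\ref{good}(i), an edge joining $a$ to $z\in C$ is sent to an edge joining $\lb(z)$ to an extremal point $u_C$. Any two such edges lie on a cycle in $C\cup\{a\}$, so $u_C$ depends only on $C$. If $a$ is the only extremal point, then all the $u_C$ coincide, because $Y$ is connected. If the components are $C$ and $\{b\}$, then the edge between $a$ and $b$ is sent to an edge with two extremal ends, one of which must be $u_C$. If both components are single points, then $Y$ is a path with two edges. In each case all the points of $X$ are good, so $\0$ is proper.
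\end{proof}

\begin{corollary}\label{sufficient}
Let $R$ be indecomposable and $X$ connected. If $X$ cannot be disconnected by removing at most two extremal points, then all Lie automorphisms of $FI(X,R)$ are proper.
\end{corollary}

This applies to all chains, to all connected posets without extremal points, and to all posets with a $3$-connected comparability graph. It also contains the sufficient condition of~\cite{FKS2}, which for $|X|>2$ forces the interior points to form a connected set adjacent to every extremal point.

\begin{example}
Flips cannot be dispensed with. Let $2\ne0$, and let $X$ consist of the four vertices and the six edges of the complete graph $K_4$, ordered by incidence. Removing one minimal and one maximal point leaves $X$ connected, so there is no twist. However, the four minimal points form a frame. The flip at it returns the same poset and yields a non-proper Lie automorphism of $I(X,R)$.
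\end{example}

\begin{example}\label{hard}
Let $P$ and $Q$ be finite connected posets which are not self-dual, and let $\hat P$ and $\hat Q$ be obtained by adjoining a least and a greatest element. Form $X$ by identifying the two least elements and adding a new point which lies only below the greatest element of $\hat P$. The blocks of $X$ are $\hat P$, $\hat Q$ and one edge, and all three are rigid by Theorem~\ref{rigid} and the remark before it.

If $Q$ is isomorphic or anti-isomorphic to $P$, then interchanging $\hat P$ and $\hat Q$ and fixing the remaining edge gives an admissible bijection which is not proper. Otherwise, an admissible bijection acts on each block as an automorphism. These automorphisms fix the cut points, so the bijection is proper. Thus all Lie automorphisms of $I(X,R)$ are proper if and only if $Q$ is neither isomorphic nor anti-isomorphic to $P$.
\end{example}

\end{document}
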